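\documentclass[aps,prx,twocolumn,amsmath]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Necessary and Sufficient Condition for Superlinear Randomness Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell experiment certifies randomness at a fixed pair of inputs exactly when its statistics exclude a star-shaped compatibility structure of the measurements. However, a protocol need not rely on fixed inputs, and every nonlocal behavior certifies some randomness once the inputs are varied. In this work, we determine what a given quantum behavior can deliver in an arbitrary adaptive protocol whose inputs are chosen with $k$ seed bits. The adversary is quantum, and the devices have memory and may communicate between rounds. First, we show that superlinear expansion is possible if and only if the star structure is excluded at some input pair. We then find the optimal output to leading order on both sides of this boundary. If the star is never excluded, the output has $(1+G)k$ bits, where $G$ is the largest single-round ratio of certified entropy to input entropy. Otherwise its length is exponential, with exponent $Dk/\log(1/\eps)$ at soundness error $\eps$, where $D$ is a relative entropy to the star-compatible behaviors. Finally, we characterize the graphs of input pairs on which every Bell violation excludes the star.
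\end{abstract}

\maketitle

\textit{Introduction.---} The violation of a Bell inequality allows two uncharacterized devices to turn a short random seed into a longer private string~\cite{CK,Pironio}. The seed is needed to choose the inputs. The usual way to save it is spot checking, in which one input pair is used in almost every round and the others only in rare tests.

Nonlocality alone does not make this work. There are nonlocal behaviors, even maximally nonlocal ones, whose outputs can be predetermined for any input pair known in advance~\cite{Acin,RLP}. Li, Xiang, Tura, and He~\cite{Li} traced this to measurement incompatibility. They showed that an input pair certifies no randomness iff (if and only if) the statistics admit a realization in which, on each side, the chosen measurement is compatible with each of the others, so that the compatibility structure contains a star. For steering and prepare-and-measure scenarios, this link has since been generalized and made quantitative~\cite{MK,Lobo,Schlosser}. On the other hand, when the guessing probability is averaged over all inputs, every nonlocal behavior certifies randomness~\cite{RLWP}, and likewise every steerable assemblage~\cite{Schlosser}. The star might therefore seem to be an artifact of fixing the input.

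All these criteria concern a single round and do not charge for the inputs. For many rounds, Miller and Shi~\cite{MS} proved that spot checking succeeds whenever the outputs at the generation input cannot be predetermined, and left open the use of the remaining devices in other protocols. Expansion beyond spot checking is also posed as a problem in Ref.~\cite{RLWP}. Coudron, Vidick, and Yuen~\cite{CVY} obtained $2^{\Omega(k/\log(1/\eps))}$ bits of min-entropy from $k$ seed bits. They also gave doubly and singly exponential upper bounds for certain nonadaptive protocols with isolated devices, but these bounds do not separate one nonlocal behavior from another. This leaves two questions. Can a better protocol overcome the star structure? And how much randomness does the best protocol extract from a given behavior?

In this work, we answer both questions in the device model of entropy accumulation~\cite{DFR,ARV}. We prove that the optimal output length $\ell^*$ of any quantum behavior $p$ follows one of three laws:
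\begin{equation}
\label{eq:three}
\begin{aligned}
\ell^*&=k+O(1), &&\text{local},\\
\ell^*&\sim[1+G(p)]\,k, &&\text{nonlocal, all stars allowed},\\
\log\ell^*&\sim\frac{D(p)\,k}{\log(1/\eps)}, &&\text{some star excluded}.
\end{aligned}
\end{equation}
The constants $G(p)$ and $D(p)$ are given by single-round formulas, and both are attained. Thus the condition of Ref.~\cite{Li} is the boundary between linear and exponential expansion for all protocols. The main new ingredient is an attack in which the devices learn the seed from the inputs they receive. We treat the Bell scenario, since a party with a trusted quantum device can generate its own seed.

\textit{Nonlocality-based randomness expansion.---} Alice and Bob each have $m\ge2$ inputs and $d\ge2$ outputs. We write $z=(x,y)$ for the inputs, $c=(a,b)$ for the outputs, and $p_z$ for the distribution $p(\cdot|z)$. Logarithms are binary, and all systems have finite but unrestricted dimension. The honest devices produce a quantum behavior $p$ independently in each round.

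A protocol has a uniform $k$-bit seed $S$, independent of the devices and of the eavesdropper (Eve), and any finite number $n$ of rounds. Each input pair is an arbitrary function of $S$ and of the history $u$ of earlier inputs and outputs. At the end, the protocol accepts or aborts as a function of $S$ and the history. If it accepts, it computes an $\ell$-bit string $O$ from these data and an independent random string $W$, which selects a hash function. The string $W$ is drawn after the last round and given to Eve, so it is not consumed and is not counted in $k$. The seed may be recycled into $O$~\cite{BRC}, and the net gain is $\ell-k$.

Dishonest devices may be entangled with Eve's system $E$ and may have quantum memory. They may communicate with each other between rounds, but not during a round and never with Eve~\cite{ARV}. The protocol has soundness error $\eps$ if, for all such devices,
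\begin{equation}
\label{eq:sound}
\tfrac12\big\|\rho_{OWE}-2^{-\ell}\mathbb{I}_O\otimes\rho_{WE}\big\|_1\le\eps ,
\end{equation}
where $\rho$ is the accepted part of the final state, with trace $P_{\rm acc}$. For $0<\eps\le1/4$, let $\ell^*(k,\eps)$ be the largest $\ell$ among the protocols that satisfy Eq.~\eqref{eq:sound} and accept the honest devices with probability at least $1/2$. The protocols constructed below can reach any fixed honest acceptance probability smaller than one.

\textit{Compatibility structure of measurements.---} For sets $X$ and $Y$ of Alice's and Bob's inputs, let $\cR_{X,Y}$ be the closed convex hull of the quantum behaviors in which every input in $X$ and in $Y$ has a deterministic outcome. If $X$ and $Y$ contain all inputs, this is the local set. For a single pair we write $\cR_z$. Up to closure, $\cR_z$ consists of the behaviors that have a realization in which Alice's and Bob's compatibility structures contain the stars $K_{1,m-1}(x)$ and $K_{1,m-1}(y)$, centered at $x$ and $y$~\cite{Li}. We say that $p$ \emph{allows} the star at $z$ if $p\in\cR_z$, and \emph{excludes} it otherwise.

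A single-round \emph{realization} is a state $\rho_{ABE}$ together with measurements on $A$ and $B$. It determines a behavior $q$ and, for each $z$, the conditional von Neumann entropy $H_z=H(C|E)\in[0,2\log d]$ of the outputs. Let $\cK$ be the closure of the set of all points $(q,\{H_z\})$. It is compact, and it is convex because realizations can be mixed with a flag given to all three parties. For an input distribution $\mu$ and a behavior $p$ in the closure of the quantum set, the certified entropy is
\begin{equation}
h_\mu(p)=\min\Big\{\sum_z\mu(z)h_z:\ (p,\{h_z\})\in\cK\Big\}.
\end{equation}

We first need the known single-round criteria~\cite{Li,RLWP} in a form that is uniform in the dimension.

\begin{proposition}\label{prop}
\normalfont Let $X$ and $Y$ be the sets of Alice's and Bob's inputs that occur in the support of $\mu$. Then $h_\mu(p)=0$ iff $p\in\cR_{X,Y}$.
\end{proposition}

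\textit{Sketch of Proof.} A measurement whose outcome Eve almost knows hardly disturbs $\rho_{AB}$. As in Refs.~\cite{Kempe,RLWP}, all measurements in $X$ and $Y$ can then be performed in advance. The full proof is in Appendix~\ref{appA}.

We now turn to arbitrary protocols.

\begin{result}\label{res1}
\normalfont If $p$ is local, then $k\le\ell^*(k,\eps)\le k+1$. If $s\ge1$ and $p\in\cR_{X,Y}$ whenever $|X|,|Y|\le s$, then
\begin{equation}
\label{eq:list}
\ell^*(k,\eps)\le\Big[1+\frac{2\log d}{\log(s+1)}\Big]k+1 .
\end{equation}
In particular, $\ell^*\le(1+2\log d)k+1$ if $p$ allows the star at every input pair.
\end{result}

\begin{proof}
Fix a protocol. Among the seeds consistent with a history $u$, let $\mu_u(z)$ be the fraction whose next input is $z$. Both devices can compute $\mu_u$ before the round starts. Along any run, with $u_i$ the history after $i$ rounds, these fractions multiply to the fraction of all seeds that remain consistent. The true seed remains, so
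\begin{equation}
\label{eq:budget}
\prod_{i=1}^n\mu_{u_{i-1}}(z_i)\ge2^{-k}.
\end{equation}

For every $u$, list the $s$ most likely input pairs, and let $X$ and $Y$ be the inputs that occur in them. Eve prepares in advance, for each $u$, an independent system that realizes $p$ as a mixture of behaviors deterministic on $X$ and $Y$. She keeps the label of the component. The devices use this system when the history is $u$. The transcript then has the honest distribution, so $P_{\rm acc}\ge1/2$. An unlisted input has $\mu_u(z)\le1/(s+1)$. By Eq.~\eqref{eq:budget}, the labels fix the outputs in all but at most $M=k/\log(s+1)$ rounds.

Given the labels and the seed, the possible runs form a tree that branches at most $M$ times along any path, each time in at most $d^2$ ways. Given the labels and $W$, the string $O$ therefore lies in a known set of at most $2^kd^{2M}$ values. Testing membership in this set in Eq.~\eqref{eq:sound} gives
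\begin{equation}
\label{eq:count}
\eps\ge P_{\rm acc}\big(1-2^{k+2M\log d-\ell}\big).
\end{equation}
If $p$ is only a limit of the required mixtures, we use approximations and pass to the limit in Eq.~\eqref{eq:count}. This is valid because $P_{\rm acc}$ is a polynomial in the finitely many behaviors used. Whenever $P_{\rm acc}\ge2\eps$, we obtain $\ell\le k+2M\log d+1$, which is Eq.~\eqref{eq:list}. For local $p$ we can take $M=0$, and $\ell=k$ is attained by returning the seed.
\end{proof}

For $s=1$, the prediction rule is the halving algorithm of online learning~\cite{Littlestone}. The attack reproduces the honest statistics, so no test can detect it.

As an example, suppose that $\rho_{AB}$ has an extension to $A_0\cdots A_sB_0\cdots B_s$ whose marginals on all pairs $A_iB_j$ equal $\rho_{AB}$ (cf.~Ref.~\cite{TDS}). The inputs in $X$ and $Y$ can be measured in advance on the extra copies, leaving $A_0B_0$ for the other inputs. Hence Eq.~\eqref{eq:list} holds for every choice of measurements. This covers any state after independent losses with transmission $\eta\le1/(s+1)$ on each side, since each particle can be routed at random to one of $s+1$ modes~\cite{Acin}. Thus no protocol expands superlinearly at detection efficiency $\eta\le1/2$, although nonlocality survives at arbitrarily small $\eta$~\cite{Massar}.

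To find the exact ratio, we define
\begin{equation}
\label{eq:G}
G(p)=\sup_{\mu:\,H(\mu)>0}\frac{h_\mu(p)}{H(\mu)},
\end{equation}
where $H(\mu)$ is the Shannon entropy. This has the form of a capacity per unit cost~\cite{Verdu}.

\begin{result}\label{res2}
\normalfont Let $p$ be nonlocal and allow the star at every input pair. Then $0<G(p)\le2\log d$, and
\begin{equation}
\ell^*(k,\eps)=[1+G(p)]\,k+o(k)
\end{equation}
as $k\to\infty$ with $\log(1/\eps)=o(k)$.
\end{result}

\textit{Sketch of Proof.} At history $u$, the devices use the realization that is best for Eve under $\mu_u$. The round then produces at most $G(p)H(\mu_u)$ bits and reveals $H(\mu_u)$ bits of the seed, while Eq.~\eqref{eq:budget} limits the total that can be revealed. Conversely, one draws the inputs according to a nearly optimal $\mu$ and recycles the seed. Appendix~\ref{appB} gives the full proof, with an upper bound that is independent of $n$.

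On the other side of the boundary, the relevant quantity is
\begin{equation}
\label{eq:D}
D(p)=\max_{z}\ \min_{\substack{q\in\cR_z\\ q_z=p_z}}\ \max_{z'}\,D(p_{z'}\|q_{z'}),
\end{equation}
where $D(\cdot\|\cdot)$ is the relative entropy. It is an analogue, for the star structure, of the statistical strength of a Bell test~\cite{vDGG}. The minimum is attained by compactness and lower semicontinuity, so $D(p)>0$ iff $p$ excludes some star. Moreover, $D(p)\le2\log d$. Indeed, the local behavior that samples the outcomes of $x$ and $y$ from $p_z$ and answers all other inputs uniformly satisfies $q\ge p/d^2$.

\begin{result}\label{res3}
\normalfont Let $p$ exclude the star at some input pair. Then $\ell^*(k,\eps)=2^{\Theta(k)}$ for every fixed $\eps$. Moreover,
\begin{equation}
\label{eq:exp}
\log\ell^*(k,\eps)=[D(p)+o(1)]\,\frac{k}{\log(1/\eps)}
\end{equation}
as $k\to\infty$ and $\eps\to0$ with $\log(1/\eps)=o(k/\log k)$.
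\end{result}

\textit{Sketch of Proof.} The devices cheat, using the minimizer in Eq.~\eqref{eq:D}, whenever they can predict the next input with error at most $2^{-k/j}$. By Eq.~\eqref{eq:budget}, they mispredict in at most $j$ of these rounds, and so they pass with probability roughly $2^{-jD(p)}$ or more. They are honest in at most $k2^{k/j}$ rounds. Taking $j\approx\log(1/\eps)/D(p)$ gives the upper bound. Spot checking with about $j$ tests and a likelihood-ratio score attains it. The full proof is in Appendix~\ref{appC}.

Results~\ref{res1}--\ref{res3} establish Eq.~\eqref{eq:three}. At fixed $\eps$, the ratio $\ell^*/k$ is unbounded iff some star is excluded, and no behavior has an optimal expansion between linear and exponential. In the exponential regime, neither adaptive nor pseudorandom inputs improve the exponent of spot checking.

It remains to recognize this regime from a Bell violation. Li \emph{et al.}\ showed that any violation of a chain inequality excludes the star~\cite{Li}. We can say exactly which arrangements of inputs have this property. Let $\mathcal{E}$ be a set of input pairs, viewed as a bipartite graph. A Bell expression on $\mathcal{E}$ has the form $I(q)=\sum_{z\in\mathcal{E},c}I_{c|z}\,q(c|z)$. We denote its local bound by $I^C$ and set $\|I\|=\sum_{z\in\mathcal{E}}(\max_cI_{c|z}-\min_cI_{c|z})$.

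\begin{result}\label{res4}
\normalfont Every quantum violation of every Bell inequality on $\mathcal{E}$ excludes the star at $z=(x,y)$ iff deleting the vertices $x$ and $y$ leaves no cycle. In that case, a violating behavior satisfies
\begin{equation}
\label{eq:pinsker}
D(p)\ge\frac{2}{\ln2}\Big[\frac{I(p)-I^C}{\|I\|}\Big]^2 .
\end{equation}
\end{result}

\begin{proof}
Suppose that the deletion leaves a forest, and let $q$ be deterministic at $x$ and $y$. Following Vorob'ev~\cite{Vorobev}, root each tree, sample the outcome of the root from its marginal, and sample each child conditionally on its parent. By no-signaling, this reproduces $q$ on every edge of the forest. On an edge containing $x$ or $y$, the distribution is a product, and it is reproduced by appending the two fixed outcomes. Thus $q$ agrees on $\mathcal{E}$ with a local behavior, and $I\le I^C$ on all of $\cR_z$. For any $q\in\cR_z$, some $q_{z'}$ is then at total variation distance at least $[I(p)-I^C]/\|I\|$ from $p_{z'}$. Pinsker's inequality gives Eq.~\eqref{eq:pinsker}.

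If a cycle remains, a singlet violates the chained inequality~\cite{BC} on that cycle while $x$ and $y$ are answered with constants. This behavior lies in $\cR_z$.
\end{proof}

Chain inequalities are the case in which $\mathcal{E}$ is a single cycle through all inputs.

As an example, take $m=d=2$. Let $p$ have uniform marginals and lose the Clauser-Horne-Shimony-Holt (CHSH) game with probability $\xi<1/4$ on each input pair. By the preceding proof, each $\cR_z$ is the local set. The four losing probabilities of a local behavior sum to at least one, so $q_z=p_z$ forces one of the other three to be at least $(1-\xi)/3>\xi$. All three take this value, with uniform marginals, for a mixture of the eight deterministic strategies that lose on exactly one pair. By data processing this mixture is optimal, and
\begin{equation}
D(p)=\xi\log\frac{3\xi}{1-\xi}+(1-\xi)\log\frac{3(1-\xi)}{2+\xi}.
\end{equation}
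At the Tsirelson point $\xi=\sin^2(\pi/8)$, we get $D(p)\approx0.077$. In the limit of Result~\ref{res3}, about $13\log(1/\eps)\log\ell$ seed bits are therefore necessary and sufficient to produce $\ell$ bits from the ideal CHSH behavior.

\textit{Conclusion.---} We have shown that excluding a star-shaped compatibility structure is necessary and sufficient for superlinear randomness expansion, and we have found the optimal ratio or exponent for every bipartite quantum behavior. This reconciles the fixed-input limitations of Refs.~\cite{Acin,RLP,Li} with the absence of bound randomness~\cite{RLWP}. Every nonlocal behavior yields new randomness, but one that allows every star yields only a bounded amount per seed bit.

Several questions remain. Our upper bounds use communication between the devices between rounds. With several permanently isolated devices, unbounded expansion is possible~\cite{CY}, and we do not classify behaviors in that model. The constants $G$ and $D$ are asymptotic and involve an optimization over the quantum set. It would be interesting to evaluate $G$ for the maximally nonlocal behaviors of Ref.~\cite{RLP}.

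\onecolumngrid
\appendix

\section{Proof of Proposition 1}
\label{appA}

\begin{proof}
A mixture of behaviors that are deterministic on $X$ and $Y$ has a realization in which $E$ holds the label of the component. Then $H_z=0$ for all $z\in X\times Y$. Since $\cK$ is compact, $h_\mu$ vanishes on all of $\cR_{X,Y}$.

Conversely, let $h_\mu(p)=0$. For any $\zeta>0$, there is a realization whose behavior $q$ is within $\zeta$ of $p$ and which has $H_z\le\zeta$ on the support of $\mu$. The outcomes are classical, so Alice's outcome $A_x$ satisfies $H(A_x|E)\le\zeta$ for every $x\in X$, and likewise for Bob. By adding local ancillas in pure states, we make all measurements projective without changing $q$ or these entropies. Let $\Delta_x$ be the channel that performs measurement $x$ and discards its outcome, and let $E'$ purify $\rho_{ABE}$. Strong subadditivity and the standard identity for pure states~\cite{Coles} give
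\begin{equation}
\zeta\ge H(A_x|EE')=D\big(\rho_{AB}\,\|\,\Delta_x(\rho_{AB})\big).
\end{equation}
By Pinsker's inequality, $\frac12\|\rho_{AB}-\Delta_x(\rho_{AB})\|_1\le\sqrt\zeta$. The same holds for every $y\in Y$.

Now let the source perform all measurements in $X$ and $Y$ in a fixed order and record their outcomes. A device returns the recorded outcome if its input belongs to $X$ or $Y$, and otherwise measures the remaining state. Conditioning on the record shows that the resulting behavior $q'$ lies in $\cR_{X,Y}$. The distribution $q'_z$ is obtained by applying the original measurements $z$ to $\rho_{AB}$ after at most $2m$ of the channels $\Delta$, namely those that precede them on each side. By the triangle inequality and contractivity of the trace norm, $q'_z$ is within total variation distance $2m\sqrt\zeta$ of $q_z$. Letting $\zeta\to0$ gives $p\in\cR_{X,Y}$.
\end{proof}

\section{Proof of Result 2}
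\label{appB}

We begin with two lemmas, which are also used in Appendix~\ref{appC}. For positive semidefinite operators, let
\begin{equation}
Q_\alpha(\omega\|\sigma)=\Tr\big[\big(\sigma^{\frac{1-\alpha}{2\alpha}}\,\omega\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha\big],
\end{equation}
with inverses taken on the support. In a realization, let $\rho_E^{c|z}$ be Eve's unnormalized state for outputs $c$ and inputs $z$, and put $r_\alpha(c|z)=Q_\alpha(\rho_E^{c|z}\|\rho_E)$.

\begin{lemma}\label{lem1}
As $\alpha\to1$, every realization satisfies
\begin{equation}
\label{eq:expand}
\sum_cr_\alpha(c|z)=1-(\alpha-1)H_z\ln2+O\big((\alpha-1)^2\big).
\end{equation}
For $\alpha>1$, we have $0\le q(c|z)-r_\alpha(c|z)=O(\alpha-1)$. The implied constants depend only on $d$. For $1/2\le\alpha<1$, the sum in Eq.~\eqref{eq:expand} is at most $d^{2(1-\alpha)}$, and it equals one if $E$ is classical and determines $c$.
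\end{lemma}

\begin{proof}
The sum equals $2^{(1-\alpha)\widetilde H_\alpha}$, where $\widetilde H_\alpha\le2\log d$ is the sandwiched R\'enyi entropy of $C$ conditioned on $\rho_E$~\cite{ML}. Lemma~B.9 of Ref.~\cite{DFR} states that
\begin{equation}
H_z-(\alpha-1)\log^2(1+2d^2)\le\widetilde H_\alpha\le\widetilde H_{1/\alpha}\le H_z+(\alpha-1)\log^2(1+2d^2)
\end{equation}
for $1<\alpha<1+1/\log(1+2d^2)$. This gives Eq.~\eqref{eq:expand} on both sides of $\alpha=1$. Next, $\rho_E^{c|z}\le\rho_E$, and the sandwiched divergence is bounded by the max-divergence~\cite{ML}. For $\alpha>1$ this gives $r_\alpha\le q^\alpha q^{1-\alpha}=q$. The nonnegative differences $q-r_\alpha$ sum to $O(\alpha-1)$ by Eq.~\eqref{eq:expand}. Finally, if $E$ is classical and determines $c$, then $\rho_E^{c|z}$ is a block of $\rho_E$, so $r_\alpha=q$.
\end{proof}

The next lemma turns a single-round inequality into a protocol. The method is that of quantum estimation factors~\cite{ZFK}; see also Refs.~\cite{MS,DFR}. We include a proof because our inputs are drawn from a set of prescribed size rather than independently.

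\begin{lemma}\label{lem2}
Let all $n\mu(z)$ be integers. Let $\cT$ be the set of input sequences that contain each $z$ exactly $n\mu(z)$ times, and let $k'=\lfloor\log|\cT|\rfloor$. Fix a pair $z^*$ with $t=n[1-\mu(z^*)]\ge1$. Suppose that $\beta\in(0,1]$ and $F(c|z)>0$ satisfy
\begin{equation}
\label{eq:factor}
\sum_{z,c}\mu(z)F(c|z)\,r_{1+\beta}(c|z)\le1\quad\text{for every realization}.
\end{equation}
Consider the protocol that maps $k'$ seed bits injectively into $\cT$, accepts if the score $J=\sum_i\log F(c_i|z_i)$ is at least $\theta$, and hashes the history to $\ell$ bits with a uniformly random function. Its soundness error is at most
\begin{equation}
\label{eq:error}
\big[\,2(e\sqrt t)^{m^2}\,2^{\beta(\ell-k')-\theta}\,\big]^{1/(1+\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=1+\beta$, fix any devices, and let $\sigma$ be Eve's initial marginal. For a history $u$, let $\rho^u_{ABE}$ be the unnormalized state just before the next inputs are given. Its trace is the probability of the outputs in $u$ when the inputs in $u$ are supplied. Define
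\begin{equation}
\tilde\rho^{\,u}_{ABE}=\sigma^{-\frac{\beta}{2\alpha}}\rho^u_{ABE}\,\sigma^{-\frac{\beta}{2\alpha}},\qquad V(u)=\Tr(\tilde\rho^{\,u}_E)^\alpha=Q_\alpha(\rho_E^u\|\sigma),
\end{equation}
so that $V=1$ for the empty history. If $V(u)=0$, then $V$ vanishes on all continuations of $u$. Otherwise, consider the realization formed by the devices' next measurements and the state
\begin{equation}
(\tilde\rho^{\,u}_E)^{\beta/2}\,\tilde\rho^{\,u}_{ABE}\,(\tilde\rho^{\,u}_E)^{\beta/2}/V(u).
\end{equation}
Its marginal on $E$ is $(\tilde\rho^{\,u}_E)^\alpha/V(u)$, so the factors $(\tilde\rho^{\,u}_E)^{\beta/2}$ cancel in the definition of $r_\alpha$. The operations between rounds do not change Eve's marginal, and hence this realization has $r_\alpha(c|z)=V(u,z,c)/V(u)$. Applying Eq.~\eqref{eq:factor} round by round gives
\begin{equation}
\label{eq:chain}
\sum_{z^n,c^n}\mu^{\otimes n}(z^n)\,2^{J}\,V(z^n,c^n)\le1 .
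\end{equation}

We now compare the actual input distribution with $\mu^{\otimes n}$. The function $\phi(j)=j!\,e^j/j^j$ is increasing, with $\phi(0)=1$ and $\phi(j)\le e\sqrt j$ for $j\ge1$. Therefore
\begin{equation}
\mu^{\otimes n}(\cT)=\frac{\phi(n)}{\prod_z\phi(n\mu(z))}\ge\prod_{z\ne z^*}\frac1{\phi(n\mu(z))}\ge(e\sqrt t)^{-m^2}.
\end{equation}
Since $\mu^{\otimes n}$ is constant on $\cT$, every $z^n\in\cT$ obeys $2^{-k'}\le2/|\cT|\le2(e\sqrt t)^{m^2}\mu^{\otimes n}(z^n)$. Summing over the accepted histories of the protocol and using Eq.~\eqref{eq:chain}, we find
\begin{equation}
\bar Q:=\sum_{u\ {\rm accepted}}Q_\alpha(2^{-k'}\rho_E^u\|\sigma)\le2(e\sqrt t)^{m^2}\,2^{-\beta k'-\theta}.
\end{equation}
The main theorem of Ref.~\cite{Dupuis} states that, for two-universal hashing and $\alpha\in(1,2]$, the trace norm in Eq.~\eqref{eq:sound} is at most $2^{2/\alpha-1}(2^{\beta\ell}\bar Q)^{1/\alpha}$. Both sides are homogeneous of degree one in the state, so the bound applies to the subnormalized accepted state. Since $2^{2/\alpha-1}\le2$, Eq.~\eqref{eq:error} follows.
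\end{proof}

\begin{proof}[Proof of Result~\ref{res2}]
Proposition~\ref{prop} with uniform $\mu$ gives $G(p)>0$. Let $\hat z$ be a most likely input under $\mu$. Since $p\in\cR_{\hat z}$, we have $h_\mu(p)\le[1-\mu(\hat z)]\,2\log d$. Also $H(\mu)\ge-\log\mu(\hat z)\ge1-\mu(\hat z)$, so $G(p)\le2\log d$.

\emph{Lower bound.} Fix $\delta>0$ and a rational $\mu$ of full support. By the minimax theorem~\cite{Sion} on the compact convex set $\cK$,
\begin{equation}
h_\mu(p)=\sup_g\min_{(q,h)\in\cK}\sum_z\mu(z)\Big\{h_z-\sum_cg(c|z)\,[q(c|z)-p(c|z)]\Big\}.
\end{equation}
Take a real function $g$ within $\delta$ of the supremum. Adding a constant to $g$ does not change the expression, so we can arrange that
\begin{equation}
\min_{\cK}\sum_z\mu(z)\Big[h_z-\sum_cg(c|z)q(c|z)\Big]=\delta,\qquad\sum_{z,c}\mu(z)g(c|z)p(c|z)\ge h_\mu(p)-2\delta .
\end{equation}
For $F=2^{\beta g}$, Lemma~\ref{lem1} bounds the left side of Eq.~\eqref{eq:factor} by $1-\beta\delta\ln2+O(\beta^2)$, uniformly over realizations. Fix $\beta>0$ small enough that this is at most one.

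Let $n$ be the largest integer with all $n\mu(z)$ integral and $nH(\mu)\le k$. The bounds $(n+1)^{-m^2}2^{nH(\mu)}\le|\cT|\le2^{nH(\mu)}$ give $k-O(\log k)\le k'\le k$. Apply Lemma~\ref{lem2} with
\begin{equation}
\theta=\beta n\,[h_\mu(p)-3\delta],\qquad\ell=k'+\lfloor n\,[h_\mu(p)-4\delta]\rfloor .
\end{equation}
By Chebyshev's inequality, the honest devices pass with probability tending to one. The soundness error is $2^{-\Omega(k)}$, which is eventually below $\eps$. Thus $\liminf\ell^*/k\ge1+[h_\mu(p)-4\delta]/H(\mu)$. Both $h_\mu(p)$ and $H(\mu)$ are continuous in $\mu$, so $\liminf\ell^*/k\ge1+G(p)$.

\emph{Upper bound.} Fix $\delta>0$, and put $G'=G(p)+\delta$ and $\tau=d^{-2/G'}$. We claim that there is a $\beta\in(0,1/2)$ with the following property. For every $\mu$, there are realizations with behaviors arbitrarily close to $p$ such that
\begin{equation}
\label{eq:claim}
\sum_z\mu(z)^{1+\beta G'}\sum_cr_{1-\beta}(c|z)\le1 .
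\end{equation}

Suppose first that $\mu(\hat z)\ge1-\tau$. Approximate $p$ by a mixture of behaviors deterministic at $\hat z$, and let $E$ hold the label. By Lemma~\ref{lem1}, the term $\hat z$ is at most $\mu(\hat z)$, and every other term is at most $\mu(z)(\tau^{G'}d^2)^\beta=\mu(z)$. So Eq.~\eqref{eq:claim} holds for every $\beta\in(0,1/2)$.

Otherwise $H(\mu)\ge\tau$. Choose realizations with $\sum_z\mu(z)H_z\le h_\mu(p)+\delta\tau/2\le G(p)H(\mu)+\delta\tau/2$. By Lemma~\ref{lem1}, the left side of Eq.~\eqref{eq:claim} equals
\begin{equation}
1+\beta\ln2\,\Big[\sum_z\mu(z)H_z-G'H(\mu)\Big]+O(\beta^2)\le1-\tfrac12\beta\delta\tau\ln2+O(\beta^2).
\end{equation}
The remainder is uniform in $\mu$ because $\mu(z)\ln^2\mu(z)$ is bounded. This proves the claim.

Now fix any protocol and put $\alpha=1-\beta$. For each possible history $u$ of fewer than $n$ rounds, Eve prepares an independent realization satisfying Eq.~\eqref{eq:claim} for $\mu_u$, and keeps its part $E_u$. The devices use this realization when the history is $u$. Eve's marginal is $\sigma=\bigotimes_u\rho_{E_u}$. Her unnormalized state $\rho_E^{S,c^n}$ for a given seed and given outputs is also a product, and it differs from $\sigma$ only on the systems that were used. Since $Q_\alpha$ is multiplicative,
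\begin{equation}
\label{eq:total}
\begin{aligned}
\sum_{S,c^n}Q_\alpha\big(2^{-k}\rho_E^{S,c^n}\big\|\sigma\big)
&=2^{\beta k}\sum_{u_n}\prod_{i=1}^n\mu_{u_{i-1}}(z_i)\,r_\alpha^{u_{i-1}}(c_i|z_i)\\
&\le2^{\beta(1+G')k}\sum_{u_n}\prod_{i=1}^n\mu_{u_{i-1}}(z_i)^{1+\beta G'}\,r_\alpha^{u_{i-1}}(c_i|z_i)\le2^{\beta(1+G')k}.
\end{aligned}
\end{equation}
The equality groups the seeds consistent with the same history. The first inequality is Eq.~\eqref{eq:budget}. The second follows from Eq.~\eqref{eq:claim} by summing over the rounds from last to first.

For a fixed value of $W$, let $\omega_o$ be the sum of $2^{-k}\rho_E^{S,c^n}$ over the accepted runs with $O=o$, and let $\omega=\sum_o\omega_o\le\sigma$. We use two facts that hold for positive semidefinite $A$, $B$ and $0<\alpha<1$. The first is Rotfel'd's inequality $\Tr(A+B)^\alpha\le\Tr A^\alpha+\Tr B^\alpha$~\cite{Bhatia}. The second is
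\begin{equation}
Q_\alpha(A\|B)\ge\Tr A^\alpha B^{1-\alpha}\ge\Tr A-\Tr(A-B)_+ ,
\end{equation}
which combines the Araki-Lieb-Thirring inequality~\cite{Bhatia} with the inequality of Ref.~\cite{Audenaert}. Together with Eq.~\eqref{eq:total}, they give
\begin{equation}
2^{\beta[(1+G')k-\ell]}\ge\sum_oQ_\alpha(\omega_o\|2^{-\ell}\sigma)\ge P_{\rm acc}-\sum_o\Tr(\omega_o-2^{-\ell}\sigma)_+\ge P_{\rm acc}-\frac12\sum_o\|\omega_o-2^{-\ell}\omega\|_1 .
\end{equation}
The last step uses $\omega\le\sigma$ and $\sum_o\Tr(\omega_o-2^{-\ell}\omega)=0$. After averaging over $W$, the right side is at least $P_{\rm acc}-\eps$. As the behaviors used tend to $p$, the probability $P_{\rm acc}$ tends to its honest value, so the left side is at least $1/4$. Therefore
\begin{equation}
\ell^*(k,\eps)\le[1+G(p)+\delta]\,k+2/\beta ,
\end{equation}
where $\beta$ depends only on $p$ and $\delta$. Since $\delta$ is arbitrary, the proof is complete.
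\end{proof}

\section{Proof of Result 3}
\label{appC}

Write $D=D(p)>0$ and $L=\log(1/\eps)$, and fix $0<\delta<D/6$.

\begin{proof}[Proof of the upper bound]
For each $z$, let $q^{(z)}$ attain the minimum in Eq.~\eqref{eq:D}. Fix a protocol and a number $\tau\in(0,1)$. At history $u$, let $\hat z$ be a most likely input under $\mu_u$. Call the round \emph{predictable} if $\mu_u(\hat z)\ge1-\tau$, and call it a \emph{miss} if it is predictable and its input is not $\hat z$.

In a predictable round, the devices realize $q^{(\hat z)}$ as a mixture of behaviors deterministic at $\hat z$, with Eve holding the label. In the other rounds they realize $p$. Limits of mixtures are handled as in the proof of Result~\ref{res1}. An unpredictable round contributes a factor at most $1-\tau\le2^{-\tau}$ to Eq.~\eqref{eq:budget}, and a miss contributes a factor at most $\tau$. Every run therefore has at most $k/\tau$ unpredictable rounds and at most $k/\log(1/\tau)$ misses. In all remaining rounds, the labels fix the outputs.

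First take $\tau=2^{-k-1}$. There are no misses, and $q^{(\hat z)}_{\hat z}=p_{\hat z}$, so the transcript has the honest distribution. Equation~\eqref{eq:count} with $M=k2^{k+1}$ gives $\ell^*\le2^{O(k)}$ for every $\eps\le1/4$.

Next, for large $L$, take $j=\lfloor L/(D+\delta)\rfloor$ and $\tau=2^{-k/j}$, so that there are at most $j$ misses. Consider a run, including its seed, that has positive probability for the honest devices. Its probability under the attack is its honest probability times $2^{-\Lambda}$, where
\begin{equation}
\Lambda=\sum_{i\ {\rm a\ miss}}\log\frac{p(c_i|z_i)}{q^{(\hat z_i)}(c_i|z_i)} .
\end{equation}
Whether round $i$ is a miss is determined by $S$ and $u_{i-1}$. Under the honest distribution and given these data, the term of a miss has mean at most $D$. Its variance is at most a constant $\varsigma^2>0$ that depends only on $p$ and the chosen minimizers, because the alphabets and the relative entropies are finite. Hence $\Lambda\le jD+\Xi$, where $\Xi$ is a sum of martingale differences with $\mathbb{E}\,\Xi^2\le j\varsigma^2$.

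By Chebyshev's inequality, $\Xi>2\varsigma\sqrt j$ has honest probability at most $1/4$. The honest devices pass with probability at least $1/2$, so the attack passes with probability
\begin{equation}
P_{\rm acc}\ge\tfrac14\,2^{-jD-2\varsigma\sqrt j}.
\end{equation}
Since $L\ge j(D+\delta)$, this is at least $2\eps$ for large $L$. Equation~\eqref{eq:count} with $M=k2^{k/j}+j$ now gives
\begin{equation}
\log\ell^*\le\frac kj+O(\log k)=[D+\delta+o(1)]\,\frac kL ,
\end{equation}
where we used $L=o(k/\log k)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $z^*$ attain the outer maximum in Eq.~\eqref{eq:D}. We first construct the score. Let $\nu$ be a strictly positive distribution on the pairs $z\ne z^*$, let $v(c|z)>0$ and $\kappa>0$, and let $g(c)$ be real. For $(q,h)\in\cK$, define
\begin{equation}
\begin{aligned}
\Phi&=\Lambda_0-\frac1{\ln2}\Big[\sum_{z\ne z^*,\,c}v(c|z)q(c|z)-1\Big]+\kappa h_{z^*}-\sum_cg(c)\,[q(c|z^*)-p(c|z^*)],\\
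\Lambda_0&=\sum_{z\ne z^*,\,c}\nu(z)\,p(c|z)\log\frac{v(c|z)}{\nu(z)} .
\end{aligned}
\end{equation}
The function $\Phi$ is continuous, affine in $(q,h)$, and jointly concave in $(\nu,v,\kappa,g)$. Its supremum over $\kappa$ and $g$ is infinite unless $h_{z^*}=0$ and $q_{z^*}=p_{z^*}$. By Proposition~\ref{prop}, the behaviors $q$ that occur under these two conditions are exactly those in the minimum of Eq.~\eqref{eq:D}. For such points, the supremum over $v$ is $\sum_z\nu(z)D(p_z\|q_z)$, and the supremum of this over $\nu$ is $\max_zD(p_z\|q_z)$. Thus $\min_\cK\sup\Phi=D$.

By the minimax theorem~\cite{Sion}, we can fix $(\nu,v,\kappa,g)$ such that
\begin{equation}
\label{eq:Phi}
\Phi\ge D-\delta\quad\text{on all of }\cK .
\end{equation}
By continuity we can take $\nu$ rational. Adding a constant to $g$ does not change $\Phi$, so we can also arrange that
\begin{equation}
\bar g:=\sum_cg(c)\,p(c|z^*)=D-2\delta-\Lambda_0 .
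\end{equation}

For a test fraction $\gamma$, we take $\beta$ proportional to $\gamma$, as in Refs.~\cite{MS,KZB}. For $z\ne z^*$, set
\begin{equation}
\mu(z^*)=1-\gamma,\quad\mu(z)=\gamma\nu(z),\quad\beta=\kappa\gamma,\quad F(c|z^*)=2^{\gamma g(c)},\quad F(c|z)=\frac{v(c|z)}{\nu(z)} .
\end{equation}
By Lemma~\ref{lem1}, every realization satisfies
\begin{equation}
\begin{aligned}
\sum_{z,c}\mu(z)F(c|z)\,r_{1+\beta}(c|z)
&\le\gamma\sum_{z\ne z^*,\,c}v(c|z)q(c|z)+(1-\gamma)\Big\{1+\gamma\ln2\,\Big[\sum_cg(c)q(c|z^*)-\kappa H_{z^*}\Big]\Big\}+O(\gamma^2)\\
&=1+\gamma\ln2\,(\Lambda_0+\bar g-\Phi)+O(\gamma^2)\\
&\le1-\gamma\delta\ln2+O(\gamma^2),
\end{aligned}
\end{equation}
where the last step uses Eq.~\eqref{eq:Phi}. The remainder is uniform over realizations, so Eq.~\eqref{eq:factor} holds for all sufficiently small $\gamma$.

Let $t$ be a multiple of the common denominator of $\nu$, and apply Lemma~\ref{lem2} with
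\begin{equation}
n=\lfloor2^{k/t}/m^2\rfloor,\qquad\gamma=t/n,\qquad\theta=t(D-4\delta),\qquad\ell=\lfloor\delta n/\kappa\rfloor .
\end{equation}
A sequence in $\cT$ is specified by the positions and inputs of its $t$ tests. Hence $|\cT|\le(nm^2)^t\le2^k$, and the seed is long enough.

For the honest devices and any sequence in $\cT$, the score is a sum of independent terms. Its mean is $t\Lambda_0+(n-t)\gamma\bar g=t(D-2\delta-\gamma\bar g)$, and its variance is $O(t+n\gamma^2)=O(t)$. Once $\gamma|\bar g|\le\delta$, the honest devices pass with probability $1-O(1/t)$.

Since $\beta\ell\le\delta t$, there are constants $t_0$ and $\gamma_0>0$ such that, for $t\ge t_0$ and $\gamma\le\gamma_0$, the honest acceptance probability is at least $1/2$ and the soundness error is at most
\begin{equation}
\big[\,2(e\sqrt t)^{m^2}\,2^{-t(D-5\delta)}\,\big]^{1/(1+\kappa\gamma)}\le2^{-t(D-6\delta)} .
\end{equation}
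Choose the smallest admissible $t\ge\max\{t_0,\,L/(D-6\delta)\}$. Whether $\eps$ is fixed or tends to zero with $L=o(k/\log k)$, we have $k/t-\log t\to\infty$. Thus $\gamma\le\gamma_0$ for large $k$, and
\begin{equation}
\log\ell^*\ge k/t-O(1).
\end{equation}
For fixed $\eps$, the number $t$ is constant and $\ell^*\ge2^{\Omega(k)}$. For $\eps\to0$, we get $\log\ell^*\ge[D-6\delta-o(1)]\,k/L$. Letting $\delta\to0$ in the upper and lower bounds gives Eq.~\eqref{eq:exp}.
\end{proof}

\end{document}
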